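\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ind}{\mathtt{index}}
\newcommand{\Sf}{\mathtt{Sf}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\Op}{\mathtt{Op}}
\newcommand{\tors}{\mathtt{tors}}
\newcommand{\pp}{\par\medskip\refstepcounter{subsubsection}\noindent\textit{\thesubsubsection}\quad}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}
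\title{Index theory, Witt vectors, and Deligne cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent MSC: 58J28 (primary), 19L50, 55R40 (secondary)

\begin{abstract}
\begin{enumerate}
\item We consider families of Dirac operators whose index vanishes on the $(j-1)$-skeleton of the base. The fibers may have corners. For every $j$ we determine exactly which polynomials in the index form are curvatures of natural classes in integral Deligne cohomology.
\item For even $j$ we classify all natural transformations from the $j$-th step of the filtration of differential $K$-theory to Deligne cohomology. In even degrees they are determined by their curvature.
\item We find, for all $j$ and $k$, the least multiple of the degree $k$ part of the index form which has a natural lift. Bunke's lift in degree $k=2m$ was constructed for $j=k$. We show that $j\ge 4\sqrt m$ suffices, and that $j=2\log_2k$ is the exact threshold if $k$ is a power of two.
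\item We compute Bunke's set-valued index in Deligne cohomology. It is a coset of an explicit finite group, and it depends only on the class of the family in differential $K$-theory.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The index and the index form}

\pp
We use the language of Bunke's paper \cite{B1}. By a \emph{family} $\cE$ over a compact manifold $B$ we mean a reduced boundary tamed geometric family whose fiber dimensions all have the same parity $*$. The fibers are compact manifolds with corners. If they are closed, we speak of a \emph{closed family}. A graded hermitian vector bundle with connection is a closed family with zero-dimensional fibers.

A family has an index $\ind(\cE)\in K^*(B)$. By the local index theorem \cite[Thm.~4.18]{B1}, the class $\ch(\ind(\cE))$ is represented by the closed form
$$\omega(\cE):=\Omega(\cE)+\eta(\partial\cE)\ ,$$
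the sum of the local index form and the eta forms of the boundary faces. We call it the \emph{index form}. The components of degree $d$ are written $\omega^d$ and $\ch_d$.

\pp
Throughout the paper $j,k\ge1$, and $q,m$ are defined by
$$j\in\{2q-1,2q\}\ ,\qquad k\in\{2m-1,2m\}\ .$$
Let $K_j(B)\subseteq K^j(B)$ consist of the classes which vanish on the $(j-1)$-skeleton. We say that $\cE$ has \emph{level} $j$ if its parity is that of $j$ and $\ind(\cE)\in K_j(B)$. All odd families have level $1$. All even families have level $2$ after the addition of a trivial graded bundle.

\subsection{Lifts to Deligne cohomology}

\pp
For a closed family of level $k$, Bunke constructs a nonempty set
$$\ind^k_{Del}(\cE)\subseteq H^k_{Del}(B)$$
of integral Deligne classes with curvature $\omega^k(\cE)$. He proves that multiplication by $(m-1)!$ collapses this set to one class, which is compatible with pull-back \cite[Def.~8.11, Prop.~8.16]{B1}. For $k=1,2,3$ one obtains the eta invariant, the determinant line bundle, and the index gerbe. A related set of classes is due to Lott \cite{Lo}. Freed and Lott give a topological formula for it in even degrees when the base is highly connected \cite[Sec.~8.4]{FL}.

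\pp
Later, Bunke and Schick associated to a closed family a class $[\cE]$ in differential $K$-theory $\hat K^*(B)$ \cite{BS2}. Chern classes on differential $K$-theory were constructed by Berthomieu \cite{Be} and by Bunke \cite{B2}, who also proved their uniqueness. Thus every integral polynomial in the Chern forms has a natural lift, with no assumption on the index. This applies to $m!\,\omega^{2m}$ and to $(m-1)!\,\omega^{2m-1}$.

For $m\ge2$ it does not apply to $(m-1)!\,\omega^{2m}$, so the class of \cite{B1} is not obtained in this way. The two constructions concern the extreme levels $j\le2$ and $j=k$. We treat all levels and all polynomials.

\subsection{Natural classes}

\pp
Let $\cR$ be the free graded commutative $\R$-algebra on the symbols $\ch_d$ with $d\ge1$ and $d\equiv j$ modulo $2$. Let $P\in\cR$ be homogeneous of degree $k$. A \emph{natural lift of $P$ at level $j$} assigns to each isomorphism class of families $\cE$ of level $j$, over any $B$, a class $u(\cE)\in H^k_{Del}(B)$ such that
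$$R^{u(\cE)}=P(\omega(\cE))\ ,\qquad u(f^*\cE)=f^*u(\cE)\ .$$
Here $R$ is the curvature and $f$ is any smooth map.

\pp\label{witt}
We fix a prime $p$ and introduce new generators $w_1,w_2,\dots$ of $\cR$. For odd $j$ we set $w_i:=(i-1)!\,\ch_{2i-1}$. For even $j$ we set $s_i:=i!\,\ch_{2i}$ and define $w_i$, of degree $2i$, by the Witt relations
\begin{equation}\label{ghost}
s_{p^ln}=\sum_{t=0}^l p^t\,w_{p^tn}^{\,p^{l-t}}\ ,\qquad l\ge0\ ,\quad p\nmid n\ .
\end{equation}
Let $\sigma_p$ denote the sum of the digits in base $p$. In both cases the \emph{weight} of $w_i$ is
\begin{equation}\label{weight}
e_i:=\max\Big(0,\Big\lceil\frac{q-1-\sigma_p(i-1)}{p-1}\Big\rceil\Big)\quad\mbox{for }i\ge q\ ,\qquad e_i:=\infty\quad\mbox{for }i<q\ .
\end{equation}
We always write a monomial $w^J=w_{i_1}\cdots w_{i_n}$ with a factor of largest weight in the first place, and we set
$$\nu(J):=e_{i_2}+\dots+e_{i_n}\ .$$
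So $\nu(J)$ is the sum of the weights of the factors with one largest weight left out.

\begin{ddd}\label{adm}
The polynomial $P$ is \emph{$j$-admissible} if, for every prime $p$, its expansion $P=\sum_J\gamma_Jw^J$ satisfies
$$p^{\nu(J)}\gamma_J\in\Zp\qquad\mbox{for all $J$ with }\nu(J)<\infty\ .$$
\end{ddd}

\pp
Let $\hat K_j(B)\subseteq\hat K^j(B)$ be the preimage of $K_j(B)$. We denote the curvature map of differential $K$-theory by $\omega$, too. In Proposition \ref{corner} we extend the definition of $[\cE]$ to families with corners. The following two theorems are our main results.

\begin{theorem}\label{main}
Let $j,k\ge 1$, and let $P\in\cR$ be homogeneous of degree $k$. The following assertions are equivalent.
\begin{enumerate}
\item $P$ is $j$-admissible.
\item There is a natural transformation of set-valued functors $\hat K_j\to H^k_{Del}$ with curvature $P(\omega)$.
\item $P$ has a natural lift at level $j$.
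\item $P$ has a natural lift at level $j$ which is defined on closed families only.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unique}
Let $j$ be even, and let $u:\hat K_j\to H^k_{Del}$ be any natural transformation of set-valued functors.
\begin{enumerate}
\item If $k$ is even, then $R^u=P(\omega)$ for a unique $P\in\cR$. The map $u\mapsto P$ is a bijection onto the set of $j$-admissible polynomials of degree $k$.
\item If $k$ is odd, then $u$ is the flat class defined by the closed form $P'(\omega)$ for some $P'\in\cR$ of degree $k-1$.
\end{enumerate}
\end{theorem}

At level $2$ uniqueness holds because the homology of $BU$ is concentrated in even degrees \cite{B2}. In general the classifying space is the connective cover $BU\langle2q\rangle$, which for large $q$ has torsion homology in odd degrees. We have to show that none of the corresponding cohomology classes is independent of the choice of a lift from $BU$.

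\pp
For linear polynomials we obtain the optimal denominators. Let $v_p$ denote the $p$-adic valuation.

\begin{kor}\label{denom}
Let $k\equiv j$ modulo $2$ and $N\in\Z$. Then $N\ch_k$ has a natural lift at level $j$ if and only if $N$ is divisible by $N(j,k)$, where
$$N(2q-1,2m-1)=(m-1)!\ ,\qquad N(2q,2m)=(m-1)!\prod_{p\mid m}p^{f_p}\ ,$$
$$f_p:=\sharp\{\,f\;|\;1\le f\le v_p(m)\ ,\ \sigma_p(m/p^f-1)\ge q-1\,\}\ .$$
In particular, $(m-1)!\,\ch_{2m}$ has a natural lift at level $2q$ if and only if
\begin{equation}\label{thresh}
q\ge2+\sigma_p(m/p-1)\qquad\mbox{for all primes }p\mid m\ .
\end{equation}
This condition holds whenever $q\ge2\sqrt m$.
\end{kor}

Thus the factor $(m-1)!$ of \cite{B1} cannot be lowered, but the hypothesis $q=m$ can be replaced by (\ref{thresh}). For prime $m$ this condition reads $q\ge2$. For $m=2^l$ it reads $q\ge l+1$.

\subsection{The set-valued index}

\pp
We triangulate $B$ and let $U$ be a compact regular neighborhood of the skeleton $B^{k-1}$. We define
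$$\Gamma^k(B):=\{v\in H^{k-1}(B,\R/\Z)\;|\;v_{|U}=\ch_{k-1}(\psi)\bmod\Z\ \mbox{ for some }\psi\in K^{k-1}(U)\}\ .$$
Restriction to $U$ is injective in this degree, and $(m-1)!\,\ch_{k-1}$ is integral. Hence $\Gamma^k(B)$ is a finite group annihilated by $(m-1)!$. We view it as a group of flat classes in $H^k_{Del}(B)$.

\begin{theorem}\label{set}
Let $\cE$ be a closed positive-dimensional family of level $k$. Then $\ind^k_{Del}(\cE)$ is a coset of $\Gamma^k(B)$. It consists exactly of the classes $u$ with curvature $\omega^k(\cE)$ for which there is a form $\rho$ on $U$ with
\begin{equation}\label{char}
[\cE]_{|U}=a(\rho)\quad\mbox{and}\quad u_{|U}=a(\rho^{k-1})\ .
\end{equation}
In particular, it depends only on $[\cE]\in\hat K^k(B)$.
\end{theorem}

Here $a$ denotes the maps from forms to $\hat K$ and to $H_{Del}$. The inclusion of the set in such a coset follows from \cite{B1}. The new point is that every element of the coset occurs.

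\section{Further remarks}

\subsection{Conventions}

\pp
Base manifolds are compact and may have corners. We tacitly replace finite complexes by homotopy equivalent manifolds. A family is \emph{positive-dimensional} if each fiber has a component of positive dimension on which the Dirac bundle is nonzero. Sums of families are always reduced. References to \cite{B1} use the numbering of the arXiv version.

\pp
Deligne cohomology is a graded commutative ring \cite{CS}. The curvature $R$ and the characteristic class $\bv:H^k_{Del}(B)\to H^k(B,\Z)$ are multiplicative. The kernel of $R$ is $H^{k-1}(B,\R/\Z)$. The map $\bv$ is onto, and its kernel consists of the classes $a(\alpha)$, where $\alpha$ is a $(k-1)$-form. We have $R^{a(\alpha)}=d\alpha$, and $a(\alpha)=0$ exactly if $\alpha$ is closed with integral periods. A class $u$ on $[0,1]\times B$ satisfies
\begin{equation}\label{homot}
u_{|\{1\}\times B}-u_{|\{0\}\times B}=\pm a\Big(\int_{[0,1]}R^u\Big)\ .
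\end{equation}

\pp
We use the following properties of differential $K$-theory \cite{BS2}. The map $\hat K^*(B)\to K^*(B)$ is onto. Its kernel consists of the classes $a(\rho)$, where $\rho$ is a form of parity $*-1$. We have $\omega(a(\rho))=d\rho$, and $a(\rho)=0$ exactly if $\rho$ is closed and represents an element of $\ch(K^{*-1}(B))$. The class $[\cF]$ of a closed family is additive and natural, and $[\cF^{op}]=-[\cF]$. It lifts $\ind(\cF)$ and has curvature $\Omega(\cF)$. If $\cF_t$ is a taming, then $[\cF]=a(\eta(\cF_t))$. Every $K$-theory class is the index of a closed positive-dimensional family.

\subsection{About the contents}

\pp
Section \ref{top} contains the homotopy theory. Section \ref{tam} collects what we need about tamings and defines $[\cE]$ for families with corners. The results of the introduction are proved in Section \ref{del}. Section \ref{exa} gives examples.

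\pp
Two limitations should be noted. For odd $j$ we determine which polynomials have lifts, but we do not classify the flat natural classes by which two lifts can differ. For even $j$ we assert uniqueness only among lifts which factor through $\hat K$. The non-existence statements in Theorem \ref{main} and Corollary \ref{denom} have no such restriction.

\subsection{Sources of the methods}

\pp
The mod $p$ cohomology of $BU\langle2q\rangle$ was computed by Stong \cite{St} and Singer \cite{Si}. We quote it as Theorem \ref{singer}. Divisibility of characteristic classes on these spaces goes back to Adams \cite{A1}, and the exponents (\ref{weight}) occur in Singer's results on the divisibility of Chern classes. Proposition \ref{div} is a version of those results for the Witt generators of Husemoller \cite{Hu}. Smash products of projective spaces were used by Kozima \cite{Ko} to generate the homology modulo torsion in the stable range.

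\pp
The idea of studying a secondary index invariant through a universal class which is independent of the choice of a lift appears in \cite{BS1}. Lemma \ref{period} reverses a step in the construction of \cite{B2}. Lemma \ref{realize} is the counterpart for tamings of a known property of spectral sections \cite{MP}.

\section{The connective covers of $BU$}\label{top}

\subsection{Test maps}

\pp
In this section $j=2q$, and we fix a prime $p$. Equation (\ref{ghost}) says that $(w_n,w_{pn},\dots)$ is the Witt sum of the Teichm\"uller vectors of the $n$-th powers of the Chern roots. Therefore $w_i\in H^{2i}(BU,\Z)$. Modulo decomposables we have $p^{v_p(i)}w_i\equiv s_i\equiv\pm ic_i$. Hence
\begin{equation}\label{gen}
w_i\equiv\pm ip^{-v_p(i)}c_i\ ,\qquad H^*(BU,\Zp)=\Zp[w_1,w_2,\dots]\ .
\end{equation}

Let $X=X_q$ be the $(2q-1)$-connected cover of $BU$, and let $\xi$ be its universal $K$-theory class. The space $X$ is an infinite loop space of finite type. The group $K_{2q}(B)$ is the set of pull-backs of $\xi$. On $X$ we have $w_i=0$ for $i<q$, and $H^*(X,\Q)=\Q[w_i\,|\,i\ge q]$.

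\pp
A \emph{test map} is a map $f:W\to X$ from a finite product of copies of $\C P^\infty$ such that $f^*\xi$ is a finite sum of products $(L_1-1)\cdots(L_r-1)$, where the $L_s$ are line bundles and $r\ge q$. The external sum $W\times W'\to X\times X\to X$ of two test maps is a test map.

\begin{lem}\label{test}
Let $i\ge q$.
\begin{enumerate}
\item For each test map $f$ the class $f^*w_i$ is divisible by $p^{e_i}$.
\item There are $r\ge q$ and positive integers $m_2,\dots,m_r$ with sum $i-1$ such that
$$v_p\Big(\frac{(i-1)!}{m_2!\cdots m_r!}\Big)=e_i\ .$$
\item There are a test map $f_i:W\to X$ and $b_i\in H_{2i}(W,\Z)$ with $v_p\langle f_i^*w_i,b_i\rangle=e_i$, such that $y\mapsto\langle f_i^*y,b_i\rangle$ annihilates products of classes of positive degree, for any coefficient ring.
\end{enumerate}
\end{lem}

\begin{proof}
With $h_s:=c_1(L_s)$ we have
\begin{equation}\label{multi}
s_i\big((L_1-1)\cdots(L_r-1)\big)=\sum_{m_1+\dots+m_r=i,\ m_s\ge1}\frac{i!}{m_1!\cdots m_r!}\,h_1^{m_1}\cdots h_r^{m_r}\ .
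\end{equation}
By Legendre's formula the coefficient has valuation $(\sum_s\sigma_p(m_s)-\sigma_p(i))/(p-1)$.

Let $p\nmid n$ and $d:=\lceil(q-\sigma_p(n))/(p-1)\rceil$. Since the $s_i$ are additive, $f^*s_{p^ln}$ has valuation at least $d$ for all $l$. By induction on $l\le d$ it follows that $p^{d-l}$ divides $f^*w_{p^ln}$. Indeed, the terms with $t<l$ in (\ref{ghost}) have valuation at least $t+(d-t)p^{l-t}\ge d$. Since $\sigma_p(p^ln-1)=\sigma_p(n)-1+l(p-1)$, we have $e_i=\max(0,d-l)$ for $i=p^ln\ge q$. This proves 1.

Set $r:=1+\sigma_p(i-1)+e_i(p-1)$. Then $r\ge q$. We also have $r\le i$. This is clear if $e_i=0$. Otherwise $r$ is the least integer $\ge q$ which is congruent to $i$ modulo $p-1$. Now write $i-1$ as a sum of $\sigma_p(i-1)$ powers of $p$, and $e_i$ times replace a summand $p^t>1$ by $p$ summands $p^{t-1}$. This is possible because $r-1\le i-1$. We obtain $r-1$ powers of $p$, and they satisfy 2.\ by Legendre's formula.

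The smash product of $r$ copies of $\C P^\infty$ is $(2q-1)$-connected. We choose $f_i$ to factor through it, with $f_i^*\xi=(L_1-1)\cdots(L_r-1)$ for the universal line bundles. Let $b_i$ be the class of $\C P^1\times\C P^{m_2}\times\dots\times\C P^{m_r}$. On this submanifold $f_i$ factors through a suspension, where products vanish. Now (\ref{multi}) and $p^{v_p(i)}w_i\equiv s_i$ give 3.
\end{proof}

\pp
For a space, or a cochain complex $M$ of finite type over $\Zp$, we write $(E_r,\beta_r)$ for the mod $p$ Bockstein spectral sequence. It starts with mod $p$ cohomology and ends with $E_\infty=(H^*(M)/\tors)\otimes\F_p$. We have $E_r(X\times X)=E_r(X)\otimes E_r(X)$, and $E_r(X)$ is a connected bicommutative Hopf algebra \cite{Br}.

We use two facts about such Hopf algebras of finite type over $\F_p$ \cite{MM}. If $E\to G$ is a surjection with Hopf kernel $C$, then $E$ is free over $C$ and $E\otimes_C\F_p=G$. If $G$ is evenly graded and has no nonzero nilpotent elements, then it is a polynomial algebra, by Borel's theorem.

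\begin{lem}\label{free}
Suppose that for some set of indices $i\ge q$ we are given $z_i\in H^{2i}(X,\Z)$ with $p^{e_i}z_i=w_i$. Then no nonzero polynomial over $\F_p$ in these $z_i$ vanishes under all test maps. For $1\le r\le\infty$ the algebra $E_r(X)$ is a free module over the polynomial ring on these $z_i$.
\end{lem}

\begin{proof}
A test map induces $f^*:E_r(X)\to E_r(W)=H^*(W,\F_p)$. Let $G$ be the quotient of $E_r(X)$ by the intersection of the kernels. It is a quotient Hopf algebra, since test maps are closed under external sums. It embeds into a product of evenly graded polynomial rings, so it is a polynomial algebra.

By Lemma \ref{test}, 3., each $z_i$ is indecomposable in $G$. The degrees of the $z_i$ are distinct, so they belong to a system of polynomial generators of $G$. This proves the first assertion. It also provides an algebra section $G\to E_r(X)$ which preserves the $z_i$. If $C$ is the Hopf kernel of the projection, then multiplication gives an isomorphism of algebras $C\otimes G\cong E_r(X)$. The second assertion follows.
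\end{proof}

\subsection{Divisibility}

\pp
Set $q':=\max(1,q-p+1)$. Let $\Op_t\subseteq H^*(K(\Z,2t-1),\F_p)$ be the smallest subalgebra which is closed under Steenrod operations and contains $\beta\mathcal P^1\iota$. Here $\iota$ is the fundamental class, and $\beta\mathcal P^1$ means $Sq^3$ if $p=2$. We need only the following part of the computations in \cite{St} and \cite{Si}.

\begin{theorem}[Stong, Singer]\label{singer}
As a graded vector space, $H^*(X_q,\F_p)$ is isomorphic to
$$\F_p[\theta_i\;|\;i\ge1,\ \sigma_p(i-1)\ge q-1]\otimes\bigotimes_{t=q'}^{q-1}\Op_t\ ,\qquad\deg\theta_i=2i\ .$$
\end{theorem}

\pp
It is essential that the next statement holds integrally and not only modulo torsion.

\begin{prop}\label{div}
For $i\ge q$ the class $w_i$ is divisible by $p^{e_i}$ in $H^{2i}(X_q,\Z)$.
\end{prop}

\begin{proof}
We use induction on $q$. For $q=1$ all weights vanish. Let $q\ge2$, and let $\pi:X_q\to X_{q'}$ be the projection. We claim that a class in $\pi^*H^*(X_{q'},\F_p)$ which vanishes under all test maps into $X_q$ is zero.

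After localization at $p$, connective $K$-theory splits into $p-1$ suspensions of the Adams summand $\ell$ \cite{A2}. The map $\pi$ and its fiber $Y$ are then obtained by taking infinite loop spaces in the sum of the fiber sequences
$$\Sigma^{2t-1}H\Zp\to\Sigma^{2t+2p-2}\ell\to\Sigma^{2t}\ell\ ,\qquad q'\le t\le q-1\ ,$$
together with equivalences on the remaining summands. The first $k$-invariant of $\ell$ is a unit multiple of $\beta\mathcal P^1$. Therefore the image of $H^*(X_q,\F_p)\to H^*(Y,\F_p)$ contains $\bigotimes_t\Op_t$.

The Hopf kernel $C$ of this restriction map contains the image of $\pi^*$. That image contains $\F_p[w_i\,|\,e_i=0]$, which is a polynomial ring by Lemma \ref{free}. The Poincar\'e series of $H^*(X_q,\F_p)$ is the product of those of $C$ and of the image in $H^*(Y,\F_p)$. Since $e_i=0$ is equivalent to $\sigma_p(i-1)\ge q-1$, Theorem \ref{singer} forces $C=\F_p[w_i\,|\,e_i=0]$. The claim now follows from Lemma \ref{free}.

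Assume that $e_i\ge1$. The weight of $w_i$ for $q'$ is at least $e_i-1$. By induction $w_i=p^{e_i-1}y$ for some $y\in H^{2i}(X_{q'},\Z)$. By Lemma \ref{test}, 1., the reduction of $\pi^*y$ modulo $p$ vanishes under all test maps. Hence $\pi^*y$ is divisible by $p$.
\end{proof}

\pp
We fix classes $z_i$, $i\ge q$, with $p^{e_i}z_i=w_i$, and we set $S:=\F_p[z_i\,|\,i\ge q]$. By Lemma \ref{free} the ring $S$ embeds into $E_\infty(X)$. Both have the Poincar\'e series of $H^*(X,\Q)$. Therefore $E_\infty(X)=S$ and
\begin{equation}\label{lattice}
H^*(X,\Zp)/\tors=\Zp[z_i\;|\;i\ge q]\ .
\end{equation}

\subsection{Invariant classes}

\pp
Let $Z:=X\times_{BU}X$ be the homotopy fiber product. It has finite type. For a cohomology class $u$ on $X$ we set $\delta u:=\pr_1^*u-\pr_2^*u$ on $X\times X$. We call $u$ \emph{invariant} if $\delta u$ vanishes on $Z$. All real classes are invariant, since they come from $BU$.

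\begin{prop}\label{inv}
\begin{enumerate}
\item Every invariant class in $H^n(X,\R/\Z)$ comes from $H^n(X,\R)$.
\item Let $u\in H^n(X,\Zp)$ be invariant, and write $u=\sum_J\lambda_Jz^J$ modulo torsion. If $z_i$ occurs in $z^J$, then $p^{e_i}$ divides $\lambda_J$.
\end{enumerate}
\end{prop}

\begin{proof}
We regard cochains with coefficients in $\Zp$ as $E_\infty$-algebras and use derived tensor products \cite{EKMM}. For such an algebra $A$ and even cohomology classes $y_l$, let $A/(y_l)_l$ denote the Koszul module. It is the tensor product over $A$ of the cones of the maps $y_l:A\to A$, or the colimit of the finite tensor products if there are infinitely many $y_l$. A module map $A\to M$ extends over $A/y$ exactly if $y$ annihilates the image of $1$ in $H^*(M)$.

By (\ref{gen}) the classes $\delta w_l$ form a regular sequence in $H^*(BU\times BU,\Zp)$. They generate the kernel of the restriction to the diagonal. Multiplying the resulting maps from the cones we get an equivalence of modules
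$$C^*(BU\times BU)/(\delta w_l)_{l\ge1}\simeq C^*(BU)\ .$$
Let $A:=C^*(X\times X)$. Since $BU\times BU$ is simply connected, the Eilenberg--Moore theorem gives $C^*(Z)\simeq A/(\delta w_l)_{l\ge1}$, compatibly with the maps from $A$. We set
$$M:=A/(\delta z_l)_{l\ge q}\ ,\qquad M_i:=A/(\delta z_l)_{l\ge q,\ l\ne i}\ .$$
We have $\delta w_l=0$ for $l<q$ and $\delta w_l=p^{e_l}\delta z_l$ for $l\ge q$. Hence both maps
\begin{equation}\label{factor}
A\to M\ ,\qquad A\to M_i\otimes_AA/(p^{e_i}\delta z_i)
\end{equation}
factor through $A\to C^*(Z)$.

Next we compute the Bockstein spectral sequences. Suppose that $y$ acts injectively on $E_r(M')$ for all $r$, where $M'$ is an $A$-module of finite type. Then
$$0\to E_r(M')\stackrel{y}{\to}E_r(M')\to E_r(M'/y)\to0$$
is exact. This follows by induction on $r$ from the long exact homology sequences. By Lemma \ref{free} the module $E_r(A)$ is free over $S\otimes S$, so the $\delta z_l$ form a regular sequence on it. In each degree only finitely many of them matter. We conclude that
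\begin{equation}\label{pages}
E_r(M)=E_r(X)\otimes_SE_r(X)\ ,\qquad E_\infty(M_i)=S[z_i']\ ,
\end{equation}
where $z_i'$ is the copy of $z_i$ from the second factor.

We prove 1. The group $H^n(X,\R/\Z)$ is the direct sum of the image of $H^n(X,\R)$ and a finite group. If the assertion fails, then there is an invariant class $u$ of prime order which does not come from a real class. We take $p$ to be its order. Then $u$ is the image of some $\bar u\in H^n(X,\F_p)$, and $\bar u$ is not the reduction of an integral class. Hence $y:=\beta_r\bar u\ne0$ in $E_r(X)$ for some $r$.

On $Z$ the class $\delta\bar u$ maps to zero with coefficients in $\R/\Z$, so it is the reduction of an integral class. Therefore $\delta y$ vanishes in $E_r(Z)$. By (\ref{factor}) and (\ref{pages}) we get $y\otimes1=1\otimes y$ in $E_r(X)\otimes_SE_r(X)$. Applying an $S$-linear retraction $E_r(X)\to S$ to the first factor we see that $y\in S$. But $S$ embeds into $E_{r+1}(X)$, while $y$ is a $\beta_r$-boundary. This is a contradiction.

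We prove 2. By (\ref{factor}) the image of $\delta u$ in $H^*(M_i)$ is a multiple of $p^{e_i}\delta z_i$. By (\ref{pages}) the monomials in the $z_l$ and $z_i'$ form a basis of $H^*(M_i)/\tors$. In this basis the image of $\delta u$ is
$$\sum_J\lambda_J\big(z^J-z^J_{\,|z_i\mapsto z_i'}\big)\ .$$
If $z_i$ occurs in $z^J$, then the coefficient of $z^J$ is $\lambda_J$. So it is divisible by $p^{e_i}$.
\end{proof}

\section{Tamings and differential $K$-theory}\label{tam}

\subsection{Comparison of tamings}

\pp\label{ext}
By a taming of $\cE$ we always mean an extension of the given boundary taming. Its eta form satisfies $d\eta(\cE_t)=\omega(\cE)$ \cite[Thm.~4.13]{B1}. Applying this over $[0,1]\times B$ we see that the eta forms of homotopic tamings differ by an exact form.

Let $\cE$ be positive-dimensional, and let $(Y,Y')$ be a pair of compact polyhedra in the base. A taming near $Y'$ defines a relative index in $K^*(Y,Y')$. \emph{Its germ along $Y'$ extends to a taming near $Y$ if and only if this index vanishes.} For $Y'=\emptyset$ this is \cite[Lemma~4.6]{B1}. The relative case follows by the same approximation argument from the description of relative $K$-theory by Fredholm families with invertible compact perturbations \cite[Sec.~5.1]{B1}. To pass to bounded operators one multiplies the perturbed operator $D+Q$ on both sides by $(1+D^2)^{-1/4}$. The smoothing operators $Q$ then give a dense space of compact perturbations.

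\pp
For two tamings $t,t'$, the linear path between them has a relative index on the pair $([0,1],\{0,1\})\times B$. This is the higher spectral flow $\Sf(t,t')\in K^{*-1}(B)$. It is additive under sums of families. By \ref{ext} it vanishes for a positive-dimensional family exactly if $t$ and $t'$ are homotopic. For a closed family, and with the appropriate choice of its sign, we have
\begin{equation}\label{jump}
[\eta(\cE_{t'})-\eta(\cE_t)]=\ch(\Sf(t,t'))
\end{equation}
in de Rham cohomology. See \cite{MP}, \cite[Cor.~4.19]{B1}, and \cite[Thm.~0.2]{Li}.

\begin{lem}\label{realize}
Let $t$ be a taming of a closed positive-dimensional family. Then every element of $K^{*-1}(B)$ is of the form $\Sf(t,t')$.
\end{lem}

\begin{proof}
Let $D$ be the tamed operator. In the even case consider a map $g:B\to U(n)$. We embed $B\times\C^n$ isometrically into the bundle of smooth even sections along the fibers, and we extend $g$ by the identity on the orthogonal complement. Replacing $D^+$ by $D^+g$ gives a taming with spectral flow $\pm[g]$.

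In the odd case the positive and negative spectral subspaces of $D$ have infinite dimension. We embed two given vector bundles $V^+$ and $V^-$ into them as bundles of smooth sections, with orthogonal projections $\Pi^\pm$. Then
$$|D|^{1/2}\big(\mathtt{sign}(D)-2\Pi^++2\Pi^-\big)|D|^{1/2}$$
is an invertible smoothing perturbation of $D$. Its spectral flow is $\pm([V^+]-[V^-])$.
\end{proof}

\subsection{The class of a boundary tamed family}

\pp
Given $\cE$, we choose a closed positive-dimensional family $\cF$ with the same index. Then $\cE+\cF^{op}$ has a taming $t$, and we set
$$[\cE]:=[\cF]+a\big(\eta((\cE+\cF^{op})_t)\big)\in\hat K^*(B)\ .$$

\begin{prop}\label{corner}
The class $[\cE]$ is independent of the choices and compatible with pull-back. It lifts $\ind(\cE)$ and has curvature $\omega(\cE)$. For closed families it is the class of \cite{BS2}.
\end{prop}

\begin{proof}
We first show that $a(\eta(\cG_t))=a(\eta(\cG_{t'}))$ for two tamings of any family $\cG$. By Lemma \ref{realize} there is a closed positive-dimensional family $\cH$ with tamings $s,s'$ such that $\Sf(s,s')=-\Sf(t,t')$. The tamings $t+s$ and $t'+s'$ of $\cG+\cH$ are then homotopic. So (\ref{jump}) for $\cH$ implies (\ref{jump}) for $\cG$, and $a$ annihilates the difference.

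Now let $\cF'$ be a second choice. Let $\eta_1,\dots,\eta_4$ be eta forms of tamings of
$$\cE+\cF^{op}\ ,\qquad\cE+\cF'^{op}\ ,\qquad\cF+\cF'^{op}\ ,\qquad\cF+\cF^{op}\ .$$
The forms $\eta_1+\eta_3$ and $\eta_2+\eta_4$ belong to two tamings of the same family. Since $a(\eta_3)=[\cF]-[\cF']$ and $a(\eta_4)=0$, we get $[\cF]+a(\eta_1)=[\cF']+a(\eta_2)$. The other assertions follow from the definition and from $d\eta_1=\omega(\cE)-\Omega(\cF)$.
\end{proof}

\section{Deligne cohomology classes of the index}\label{del}

\subsection{Construction of the lifts}

\pp
We show that 1.\ implies 2.\ in Theorem \ref{main}. By \cite[Thms.~1.1 and 1.2]{B2} the even and odd Chern classes lift to natural transformations from $\hat K^*$ to Deligne cohomology. Their curvatures are the corresponding polynomials in $\omega$. For a fixed prime $p$ we therefore have natural transformations $\hat w_i$ with curvature $w_i(\omega)$ which lift the integral classes $w_i$. In the odd case $w_i$ is, up to sign, the desuspension of $c_i$.

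Let $\hat x\in\hat K_j(B)$ and write $\hat w_i$ for $\hat w_i(\hat x)$. Then $\bv(\hat w_i)$ vanishes for $i<q$ and is divisible by $p^{e_i}$ for $i\ge q$. For even $j$ this is Proposition \ref{div}. For odd $j$ we apply that proposition to the suspended class in $K_{2q}(\Sigma B_+)$. There products vanish, so by (\ref{gen}) the class $c_i$ has the required divisibility.

The map $\bv$ is onto and has a divisible kernel. Hence $\hat w_i$ itself is divisible by $p^{e_i}$ for $i\ge q$, and by every positive integer for $i<q$.

\pp
Consider a monomial $w^J=w_{i_1}\cdots w_{i_n}$ with $\nu(J)<\infty$. For $s\ge2$ we choose Deligne classes $\hat z_s$ with $p^{e_{i_s}}\hat z_s=\hat w_{i_s}$, and we define
\begin{equation}\label{formula}
u_J(\hat x):=\hat w_{i_1}\cup\hat z_2\cup\dots\cup\hat z_n\ .
\end{equation}
Two choices of $\hat z_s$ differ by a class which is annihilated by $p^{e_{i_s}}$. Since $e_{i_1}\ge e_{i_s}$, the first factor is divisible by this number. So the product does not depend on the choices. Choices can be pulled back, and therefore $u_J$ is natural. Its curvature is $p^{-\nu(J)}w^J(\omega)$.

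\pp
If $\nu(J)=\infty$, then we can assume that $i_1,i_2<q$. We write $\hat w_{i_1}=a(\alpha)$. For any $\gamma\in\R$ the class
$$a\big(\gamma\,\alpha\wedge w_{i_2}(\omega)\wedge\dots\wedge w_{i_n}(\omega)\big)$$
has curvature $\gamma w^J(\omega)$. The form $\alpha$ is unique up to a closed form, and $w_{i_2}(\omega)$ is exact. Hence this class is well-defined and natural, too.

\pp
Let $P$ be $j$-admissible. The integers $N$ for which $NP$ satisfies Assertion 2.\ form an ideal. By the two constructions above it contains, for every prime $p$, a number prime to $p$. So it contains $1$. Thus 1.\ implies 2. By Proposition \ref{corner}, 2.\ implies 3., and 3.\ clearly implies 4.

\subsection{Necessity of the admissibility condition}

\pp
We now assume that $u$ is a natural lift of $P$ on closed families of level $j$. We fix $p$ and write $P=\sum_J\gamma_Jw^J$. For a $K$-theory class $y$ we abbreviate $P(y):=P(\ch(y))$.

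\begin{lem}\label{period}
Let $y\in K^j(S^1\times B)$ restrict to an element of $K_j(B)$ on $\{1\}\times B$. Then $\int_{S^1}P(y)$ has integral periods.
\end{lem}

\begin{proof}
We represent $y$ by a closed family and pull it back to $[0,1]\times B$. The result has level $j$, and its restrictions to the two ends are isomorphic. The assertion follows from (\ref{homot}).
\end{proof}

\pp
\emph{The odd case.} Let $w^J=w_{i_1}\cdots w_{i_n}$ have degree $k$ and $\nu(J)<\infty$. The indices are distinct, and $i_2,\dots,i_n\ge q$. Let $\theta$ generate $K^1(S^1)$, and let $L,L_s$ denote hyperplane bundles. We set
$$B_1:=S^1\times\C P^{i_1-1}\ ,\qquad y_1:=\theta L\ .$$
For $s\ge2$ we take the numbers of Lemma \ref{test}, 2., for $i=i_s$ and set
$$B_s:=S^1\times\C P^{m_2}\times\dots\times\C P^{m_r}\ ,\qquad y_s:=\theta(L_2-1)\cdots(L_r-1)\in K_{2q-1}(B_s)\ .$$
The number $\langle w_{i_s}(y_s),[B_s]\rangle$ equals $\pm1$ for $s=1$ and has valuation $e_{i_s}$ for $s\ge2$.

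Let $y:=\sum_sy_s$ on $\prod_sB_s$. The classes $w_l$ are additive, and $w_l(y_s)w_{l'}(y_s)=0$ for all $l,l'$. So $w^J$ is the only monomial with a nonzero integral over $\prod_sB_s$. Lemma \ref{period}, applied to the circle in $B_1$, gives
$$\gamma_J\prod_s\langle w_{i_s}(y_s),[B_s]\rangle\in\Z\ .$$
Thus $p^{\nu(J)}\gamma_J\in\Zp$. This settles the odd case.

\pp
\emph{The even case, monomials without a factor of infinite weight.} Let $X'$ and $Z'$ be finite $(k+2)$-skeleta of $X$ and $Z$. We can assume that both projections map $Z'$ to $X'$. We write $\xi_{|X'}=[V]-[\C^N]$ with $N>k+2$, and we consider $V\oplus(\C^N)^{op}$ as a family of level $j$. The class
$$\bv\big(u(V\oplus(\C^N)^{op})\big)\in H^k(X',\Z)=H^k(X,\Z)$$
is independent of the metric and the connection, by homotopy invariance. The two pull-backs of $V$ to $Z'$ are stably isomorphic, and hence isomorphic. Therefore this class is invariant. Its real image is
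$$P(\xi)=\sum\gamma_J\,p^{e_{i_1}+\nu(J)}z^J\ ,$$
where the sum runs over the monomials all of whose indices are at least $q$. For these monomials Proposition \ref{inv}, 2., gives $p^{\nu(J)}\gamma_J\in\Zp$.

\pp
\emph{The even case, monomials with one factor of infinite weight.} Let $H$ be a line bundle of degree one on $S^1\times S^1$, and let $L$ be the hyperplane bundle on $\C P^k$. We write $\tau:=c_1(H)$ and $h:=c_1(L)$. On $S^1\times S^1\times\C P^k\times X'$ we consider $y:=\xi+(H-1)L$. Then $s_i(y)=s_i(\xi)+i\tau h^{i-1}$. Since $\tau^2=0$, we get
\begin{equation}\label{taylor}
P(y)=P(\xi)+\tau\sum_ih^{i-1}(D_iP)(\xi)\ ,\qquad D_i:=i\frac{\partial}{\partial s_i}\ .
\end{equation}
By Lemma \ref{period} each $(D_iP)(\xi)$ is integral, so it belongs to the ring (\ref{lattice}).

The same computation, with $BU$ in place of $X$ and $w_l$ in place of $P$, shows that $D_iw_l\in H^*(BU,\Z)$. Furthermore,
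$$D_iP=ip^{-v_p(i)}\frac{\partial P}{\partial w_i}+\sum_{l>i}(D_iw_l)\frac{\partial P}{\partial w_l}\ .$$
By descending induction on $i$, every $(\partial P/\partial w_i)(\xi)$ belongs to (\ref{lattice}). If $i_1<q\le i_2,\dots,i_n$, then the coefficient of $z_{i_2}\cdots z_{i_n}$ in $(\partial P/\partial w_{i_1})(\xi)$ is $p^{\nu(J)}\gamma_J$. Hence this number lies in $\Zp$.

We have now treated all monomials with $\nu(J)<\infty$. The proof of Theorem \ref{main} is complete. \qed

\subsection{Uniqueness}

\pp
Let $j$ be even. We first show that the curvature of a natural class is automatically a polynomial. This is a standard argument about natural operations on forms.

\begin{lem}\label{poly}
Every natural transformation $\Phi$ from $\hat K_j$ to $k$-forms is given by $P(\omega)$ for a unique $P\in\cR$ of degree $k$.
\end{lem}

\begin{proof}
On a ball, $\omega$ identifies $\hat K_j$ with the space of closed even forms without a constant term. So $\Phi$ is a local operation on such forms which commutes with pull-back.

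Let $V_n$ be the direct sum of the spaces $V_{i,l}:=\R^{2i}$ for $1\le i,l\le n$. Let $\mu_{i,l}$ be their volume forms, and set $\omega_n:=\sum_{i,l}\mu_{i,l}$. A closed $2i$-form is locally a finite sum of forms $df_1\wedge\dots\wedge df_{2i}$. Hence every form under consideration is locally a pull-back of $\omega_n$ for large $n$.

The form $\Phi(\omega_n)$ is invariant under translations and under $\prod_{i,l}SL(V_{i,l})$. It is therefore a real linear combination of products of distinct $\mu_{i,l}$. For each $i$ it is also invariant under permutations of the index $l$. The $r$-th elementary symmetric function of $\mu_{i,1},\dots,\mu_{i,n}$ is $(\omega_n^{2i})^r/r!$. It follows that $\Phi(\omega_n)=P(\omega_n)$ for some $P$. For $n\ge k$ this polynomial is unique, and by restriction it is independent of $n$.
\end{proof}

\pp
\emph{Proof of Theorem \ref{unique}.} By Lemma \ref{poly} and Theorem \ref{main} the possible curvatures are exactly the admissible polynomials. For odd $k$ the curvature is zero. It remains to determine the transformations $u$ with $R^u=0$.

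Formula (\ref{homot}), applied to $u(\pr^*\hat x+a(t\rho))$ with $t\in[0,1]$, gives $u(\hat x+a(\rho))=u(\hat x)$. So $u$ descends to a natural transformation $K_j(B)\to H^{k-1}(B,\R/\Z)$. Its values on the skeleta of $X$ define a class in $H^{k-1}(X,\R/\Z)$ which determines $u$. This class is invariant, since $\pr_1^*\xi=\pr_2^*\xi$ on $Z$.

By Proposition \ref{inv}, 1., it comes from a real class $P'(\xi)$ of degree $k-1$. Thus $u=a(P'(\omega))$. If $k$ is even, then $P'=0$. \qed

\subsection{The optimal denominators}

\pp
\emph{Proof of Corollary \ref{denom}.} In the odd case $N\ch_k=\frac{N}{(m-1)!}w_m$. A linear monomial has $\nu=0$, so this is admissible exactly if $(m-1)!$ divides $N$.

In the even case (\ref{ghost}) gives
$$N\ch_{2m}=\frac{N}{m!}\sum_{f=0}^{v_p(m)}p^{v_p(m)-f}\,w_{m/p^f}^{\,p^f}\ .$$
The term $f=0$ requires $v_p(N/(m-1)!)\ge0$. A term with $f\ge1$ requires
$$v_p\big(N/(m-1)!\big)\ge f-(p^f-1)\,e_{m/p^f}\ .$$
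This follows from the first condition unless $e_{m/p^f}=0$, that is, unless $\sigma_p(m/p^f-1)\ge q-1$. The digit sum decreases with $f$, so this happens exactly for $f\le f_p$. We obtain the formula for $N(2q,2m)$ and the criterion (\ref{thresh}).

Finally let $p\mid m$ and $n:=m/p$. If $n\le p$, then $\sigma_p(n-1)\le\sqrt m-1$. Otherwise $n-1$ has $r\ge2$ digits and $p^r<m$. Then Bernoulli's inequality gives
$$\sigma_p(n-1)\le r(p-1)\le2(p^{r/2}-1)<2\sqrt m-2\ .$$
In both cases $q\ge2\sqrt m$ implies (\ref{thresh}). \qed

\subsection{Computation of the set-valued index}

\pp
Let $\cE$ be as in Theorem \ref{set}. A \emph{local $(k-1)$-resolution} with respect to an open covering of $B$ consists of tamings $Q_x$ of the pull-back of $\cE$ to $U_x\times\Delta^r$, one for each simplex $x$ of the nerve of dimension $r\le k-1$. They must be compatible with the face maps \cite[Def.~7.12]{B1}. We use three results of \cite[Sec.~8]{B1}.
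\begin{enumerate}
\item A local $(k-1)$-resolution defines a Deligne class with curvature $\omega^k(\cE)$, compatibly with restriction. These classes make up $\ind^k_{Del}(\cE)$ (Prop.~8.14 and Cor.~8.15).
\item If all $Q_x$ are pulled back from one taming $t$, then this class is $a(\eta^{k-1}(\cE_t))$ (Lemma 8.17 and the computation following it).
\item On an open subset with the homotopy type of a $(k-1)$-dimensional complex, each element of $\ind^k_{Del}(\cE)$ is equal to $a(\eta^{k-1}(\cE_t))$ for some taming $t$ over that subset (Cor.~8.18).
\end{enumerate}

\begin{lem}\label{resol}
For every taming $t$ of $\cE_{|U}$ there is a local $(k-1)$-resolution over $B$ which, over some neighborhood of $B^{k-1}$, is pulled back from $t$.
\end{lem}

\begin{proof}
Let $\lambda_v$ be the barycentric coordinates of the triangulation, and fix a number $\epsilon$ with $0<\epsilon<1/(\dim B+1)$. We use the covering by the sets $\{\lambda_v>\epsilon\}$. For a simplex $x=(v_0,\dots,v_r)$ of its nerve let $C_x:=\bigcap_s\{\lambda_{v_s}\ge\epsilon\}$. If $r\le k-1$, then the vertices $v_s$ span a simplex of $B^{k-1}$. Both $C_x$ and $C_x\cap B^{k-1}$ contract linearly to its barycenter.

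We construct $Q_x$ near $Y:=C_x\times\Delta^r$ by induction on $r$. We require that it restricts to the given tamings on the faces of $\Delta^r$, that it is constant in the normal directions near these faces, and that it equals $t$ near $B^{k-1}$. By the induction hypothesis these conditions consistently prescribe $Q_x$ near
$$Y':=(C_x\times\partial\Delta^r)\cup\big((C_x\cap B^{k-1})\times\Delta^r\big)\ .$$
The inclusion $C_x\cap B^{k-1}\to C_x$ is a homotopy equivalence, so $K^*(Y,Y')=0$. By \ref{ext} the required extension exists.
\end{proof}

\pp
\emph{Proof of Theorem \ref{set}.} By 3., applied to a slightly larger open regular neighborhood, every element of $\ind^k_{Del}(\cE)$ satisfies (\ref{char}) with $\rho=\eta(\cE_t)$.

Conversely, let $u$ have curvature $\omega^k(\cE)$ and satisfy (\ref{char}). The family $\cE_{|U}$ has a taming, and $\rho$ differs from its eta form by an element of the kernel of $a$. By Lemma \ref{realize} and (\ref{jump}) there is a taming $t$ over $U$ such that $\rho-\eta(\cE_t)$ is exact. Lemma \ref{resol}, together with 1.\ and 2., provides $u'\in\ind^k_{Del}(\cE)$ which agrees with $u$ near $B^{k-1}$. The difference $u-u'$ belongs to $H^{k-1}(B,\R/\Z)$ and vanishes on $B^{k-1}$. Hence $u=u'$.

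Finally, the first equation in (\ref{char}) determines $\rho$ exactly up to closed forms which represent elements of $\ch(K^{k-1}(U))$. So the nonempty set which we have described is a coset of $\Gamma^k(B)$. \qed

\section{Examples}\label{exa}

\subsection{The case $j=k$: Bunke's classes}

\pp
Let $k\ge2$, and let $u:\hat K_k\to H^k_{Del}$ be natural with curvature $(m-1)!\,\omega^k$. The class $u(0)$ comes from a point, so it vanishes. Then (\ref{homot}) gives $u(a(\rho))=a((m-1)!\,\rho^{k-1})$. For a closed positive-dimensional family, Theorem \ref{set} now shows that $u([\cE])$ is the unique element of $(m-1)!\,\ind^k_{Del}(\cE)$. So the lifts provided by Corollary \ref{denom} extend the class $(-1)^{m-1}\hat c_k(\cE)$ of \cite[Def.~8.19]{B1}.

\pp
Take $B=\C P^{m-1}$ if $k=2m-1$, and $B=S^1\times\C P^{m-1}$ if $k=2m$. Then $U=B$ and $H^{k-1}(B,\R/\Z)=\R/\Z$. The class $L$, respectively $\theta L$, shows that $\Gamma^k(B)$ is cyclic of order $(m-1)!$. For every closed positive-dimensional family of level $k$ over $B$, the set $\ind^k_{Del}(\cE)$ therefore has exactly $(m-1)!$ elements. They all lift the same obstruction class, since $H^k(B,\Z)=0$.

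\subsection{The case $j<k$: denominators}

\pp
The following table lists $N(j,2m)/(m-1)!$. The first column corresponds to the Newton polynomials in the Chern classes of \cite{B2}. An entry $1$ means that Bunke's class extends to that level.
$$\begin{array}{|c|c|c|c|c|c|}\hline
&j=2&j=4&j=6&j=8&j=10\\\hline
m\ \mbox{prime}&m&1&1&1&1\\\hline
m=4&4&2&1&1&1\\\hline
m=6&6&6&1&1&1\\\hline
m=8&8&4&2&1&1\\\hline
m=12&12&12&2&1&1\\\hline
m=16&16&8&4&2&1\\\hline
\end{array}$$
In degree $32$, for example, the construction of \cite{B1} requires the index to vanish on the $31$-skeleton. Vanishing on the $9$-skeleton is enough, and vanishing on the $7$-skeleton is not.

\subsection{The case $j=6$, $k=12$: an integral class without a lift}

\pp
At level $6$ the form $(\omega^6)^2$ always has integral periods. By (\ref{taylor}) it also passes the tests which we derived from Lemma \ref{period}, since $D_3(\ch_6^2)=\ch_6$. But for $p=2$ we have $\ch_6^2=w_3^2/36$ and $e_3=1$. So $\ch_6^2$ is not $6$-admissible and has no natural lift. The polynomial $2\ch_6^2$ is admissible. By Theorem \ref{unique} it is the curvature of exactly one natural transformation $\hat K_6\to H^{12}_{Del}$.

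\begin{thebibliography}{99}

\bibitem{A1} J.~F.~Adams. On Chern characters and the structure of the unitary group. \emph{Proc. Cambridge Philos. Soc.} 57 (1961), 189--199.

\bibitem{A2} J.~F.~Adams. Lectures on generalised cohomology. In \emph{Lecture Notes in Math.} 99, Springer, 1969, 1--138.

\bibitem{Be} A.~Berthomieu. A version of smooth $K$-theory adapted to the total Chern class. \emph{J. K-Theory} 6 (2010).

\bibitem{Br} W.~Browder. Torsion in $H$-spaces. \emph{Ann. of Math.} 74 (1961), 24--51.

\bibitem{B1} U.~Bunke. Index theory, eta forms, and Deligne cohomology. \emph{Mem. Amer. Math. Soc.} 198 (2009), no.~928. arXiv:math/0201112.

\bibitem{B2} U.~Bunke. Chern classes on differential $K$-theory. \emph{Pacific J. Math.} 247 (2010), 313--322. arXiv:0907.2504.

\bibitem{BS1} U.~Bunke and T.~Schick. Real secondary index theory. \emph{Algebr. Geom. Topol.} 8 (2008). arXiv:math/0309417.

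\bibitem{BS2} U.~Bunke and T.~Schick. Smooth $K$-theory. \emph{Ast\'erisque} 328 (2009), 45--135.

\bibitem{CS} J.~Cheeger and J.~Simons. Differential characters and geometric invariants. In \emph{Lecture Notes in Math.} 1167, Springer, 1985, 50--80.

\bibitem{EKMM} A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell, and J.~P.~May. \emph{Rings, modules, and algebras in stable homotopy theory.} Amer. Math. Soc., 1997.

\bibitem{FL} D.~S.~Freed and J.~Lott. An index theorem in differential $K$-theory. \emph{Geom. Topol.} 14 (2010), 903--966. arXiv:0907.3508.

\bibitem{Hu} D.~Husemoller. The structure of the Hopf algebra $H_*(BU)$ over a $\Z_{(p)}$-algebra. \emph{Amer. J. Math.} 93 (1971), 329--349.

\bibitem{Ko} K.~Kozima. On the homology of $BU(2n,\dots,\infty)$. \emph{J. Math. Kyoto Univ.} 30 (1990), 231--234.

\bibitem{Li} B.~Liu. Equivariant eta forms and equivariant differential $K$-theory. \emph{Sci. China Math.} 64 (2021). arXiv:1610.02311.

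\bibitem{Lo} J.~Lott. Higher-degree analogs of the determinant line bundle. \emph{Comm. Math. Phys.} 230 (2002), 41--69. arXiv:math/0106177.

\bibitem{MP} R.~B.~Melrose and P.~Piazza. Families of Dirac operators, boundaries and the $b$-calculus; An index theorem for families of Dirac operators on odd-dimensional manifolds with boundary. \emph{J. Differential Geom.} 46 (1997), 99--180 and 287--334.

\bibitem{MM} J.~W.~Milnor and J.~C.~Moore. On the structure of Hopf algebras. \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem{Si} W.~M.~Singer. Connective fiberings over $BU$ and $U$. \emph{Topology} 7 (1968), 271--303.

\bibitem{St} R.~E.~Stong. Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and $H^*(BU(k,\dots,\infty),Z_2)$. \emph{Trans. Amer. Math. Soc.} 107 (1963), 526--544.

\end{thebibliography}

\end{document}
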